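\documentclass[12pt]{amsart}
\usepackage{enumerate, amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newtheorem{sit}[thm]{}

\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\divis}{\operatorname{div}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\affcone}{\operatorname{AffCone}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ML}{\operatorname{ML}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\C}{{\mathbb C}}
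\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\p}{{\partial}}
\newcommand{\eps}{\varepsilon}

\title[Affine cones and the anticanonical volume]
{Group actions on affine cones and the anticanonical volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper deals with the question:

\smallskip

\noindent {\it How large must the anticanonical volume of a normal
projective surface be to force an additive group action on every
affine cone over it?}

\smallskip

For arbitrary singularities and polarizations, we show that volume
$>2$ suffices, the only exceptions being the pluri-anticanonical
cones over smooth cubic surfaces. Volume $>4/3$ suffices if one
also leaves out the del Pezzo surfaces of degree $2$ with at most
nodes and their partial resolutions. Both bounds are sharp. For
rational surfaces of volume $>2$ we also prove, with the same
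exceptions, that the Makar-Limanov invariants of the cones are
trivial, provided that no contraction of the surface has a
non-cyclic singularity.
\end{abstract}

\maketitle

{\footnotesize \tableofcontents}

\section*{Introduction}
The ground field is $\C$. For a normal projective surface $Y$ and
an ample Cartier divisor $H$ on it we put
$$\affcone_H(Y)=\Spec\bigoplus_{m\ge 0}H^0(Y,mH)\,.$$
Kishimoto, Prokhorov and Zaidenberg \cite{KPZ1} proved that the
anticanonical cone over a smooth del Pezzo surface of degree
$\ge 4$ carries a nontrivial action of the additive group $\C_+$,
and that its Makar-Limanov invariant is trivial. We extend this
theorem to arbitrary normal surfaces and polarizations. The role of
the degree is played by the anticanonical volume
$$d(Y)=\vol(-K_Y)=\limsup_{m\to\infty}\frac{h^0(Y,-mK_Y)}{m^2/2}\,.$$
It equals $K_Y^2$ if $Y$ is a del Pezzo surface, that is, if $-K_Y$
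is ample.

\begin{thm}\label{main1}
Let $Y$ be a normal projective surface with $d(Y)>4/3$. Suppose
that $Y$ is none of the following:
\begin{enumerate}
\item[\rm (i)] a smooth cubic surface;
\item[\rm (ii)] a del Pezzo surface of degree $2$ with at most
$A_1$-singularities, or the minimal resolution of some of the
singular points of such a surface.
\end{enumerate}
Then for every ample divisor $H$ the cone $X=\affcone_H(Y)$ admits
a nontrivial $\C_+$-action. In particular, $\Aut(X)$ is infinite
dimensional.
\end{thm}

The anticanonical cones over the del Pezzo surfaces in (i) and (ii)
have no nontrivial $\C_+$-action \cite{KPZ3, CPW1, CPW2}. So the
theorem classifies the del Pezzo surfaces of degree $>4/3$, with
any normal singularities, over which some cone has no such action.
The bound $4/3$ is sharp, as shown by the complete intersections of
two quartics in $\PP(1,1,2,2,3)$ \cite[Theorem 4.7]{KKW2}. On a
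smooth cubic surface every $H$ not proportional to $-K_Y$ gives a
cone with a $\C_+$-action \cite{CPW3}. Hence for $d(Y)>2$ the
answer is complete for all pairs $(Y,H)$.

The Makar-Limanov invariant $\ML(X)$ consists of the regular
functions fixed by all $\C_+$-actions on $X$. It is trivial if $X$
is {\em generically flexible}, that is, if the group generated by
these actions has an open orbit. No bound on $d(Y)$ alone makes
$\ML(X)$ trivial, see Example \ref{icos}. Let us say that $Y$ is
{\em of cyclic type} if every normal projective image of $Y$ under
a birational morphism, $Y$ included, has only cyclic quotient
singularities. Toric surfaces and del Pezzo surfaces with at most
$A_n$-singularities are examples.

\begin{thm}\label{main2}
Let $Y$ be a rational surface of cyclic type with $d(Y)>2$, and let
$H$ be an ample divisor on $Y$. If $Y$ is a smooth cubic, suppose
that $H$ is not proportional to $-K_Y$. Then $\affcone_H(Y)$ is
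generically flexible, and so its Makar-Limanov invariant is
trivial.
\end{thm}

Let us compare this with earlier work. All cones over smooth del
Pezzo surfaces of degrees $5$ and $4$ are flexible by Perepechko
\cite{Pe1} and Park and Won \cite{PW}. Smooth cubics are treated in
\cite{CPW3, Pe2}. We quote these results for smooth del Pezzo
surfaces of degrees $3$ and $4$; all other cases are proved here.
Theorem \ref{main1} was known for smooth rational surfaces with
$K_Y^2\ge 3$ (Marquand and Won \cite{MW}) and for Du Val del Pezzo
surfaces (Cheltsov, Park and Won \cite{CPW2} for $H=-K_Y$, Sawahara
\cite{Sa1, Sa2} for all $H$; see also \cite{BV}). For worse
singularities, the closest results concern surfaces with special
rulings, notably blowups of $\PP(1,1,m)$ at general points; see
\cite{Sa1, KSW} for the existence of actions and \cite{KLS} for
flexibility.

These papers construct cylinders from explicit configurations of
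curves. We use instead a numerical criterion which does not involve
$H$. Below $A(E)$ is the log discrepancy of $E$ with respect to
$Y$.

\begin{thm}\label{main3}
Let $Y$ be a normal projective surface. Suppose that for some prime
divisor $E$ on a resolution $\pi:W\to Y$,
$$\vol\big(\pi^*(-K_Y)-A(E)E\big)>1/2\,.$$
Then $\affcone_H(Y)$ admits a nontrivial $\C_+$-action for every
ample $H$. The constant $1/2$ is optimal.
\end{thm}

Section 1 contains preliminaries. Theorem \ref{main3} is proven in
Section 2. In Section 3 we deduce Theorem \ref{main1} and confirm,
for surfaces of degree $>9/8$, a conjecture of \cite{CPPZ} on
K-stability. Section 4 is devoted to Theorem \ref{main2}, and ends
with the questions that we leave open.

\section{Anticanonical sections and polar cylinders}

We follow \cite{KM} for singularities of pairs. Pullbacks and
intersections of Weil divisors on a normal surface are taken in the
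sense of Mumford. Throughout, $Y$ is a normal projective surface
and $H$ is an ample Cartier divisor on $Y$.

\subsection{The volume attached to a divisor}

\begin{sit}\label{nota}
Let $E$ be a prime divisor on a resolution $\pi:W\to Y$. Then
$A(E)-1$ is the coefficient of $E$ in $K_W-\pi^*K_Y$. Put
$R_m=H^0(Y,-mK_Y)$. A nonzero $\sigma\in R_m$ is a rational section
of $-mK$ on every birational model of $Y$. We let
$$\lambda_E(\sigma)=\ord_E(\divis_W\sigma)-m
=\ord_E\pi^*(\divis_Y\sigma)-mA(E)\,.$$
The sections with $\lambda_E\ge 0$, together with zero, form a
subspace $R_m(E)\subseteq R_m$. If $M_E=\pi^*(-K_Y)-A(E)E$, then
$R_m(E)=H^0(W,\lfloor mM_E\rfloor)$. We put
$$\nu(E)=\limsup_{m\to\infty}\frac{\dim R_m(E)}{m^2/2}=\vol(M_E)\,.$$

The divisor $M_E+K_W+E$ is supported on the $\pi$-exceptional
curves other than $E$. Let $Z\not\equiv 0$ be a nef $\R$-divisor
orthogonal to these curves. If $\nu(E)>0$, then
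\begin{equation}\label{hodge}
-(K_W+E)\cdot Z=M_E\cdot Z>0\quad\mbox{and}\quad
\nu(E)\,Z^2\le (M_E\cdot Z)^2\,.
\end{equation}
This follows from the Hodge index theorem applied to the positive
part of $M_E$.
\end{sit}

The count in the next lemma is the one used in \cite{Liu} to bound
volumes of K-semistable Fano varieties. When writing a singularity
as $\A^2/G$, we assume that $G\subseteq\GL_2(\C)$ contains no
reflections, and we call $|G|$ the {\em order} of the point. Smooth
points have order $1$.

\begin{lem}\label{count}
\begin{enumerate}
\item[\rm (a)] Suppose that $Y$ has a point of type $\A^2/G$, and
let $E$ be the divisor induced by the blowup of $0\in\A^2$. Then
$\nu(E)\ge d(Y)-4/|G|$.
\item[\rm (b)] If $Y$ has a non-quotient singularity, then
$\nu(E)=d(Y)$ for some $E$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) On the local cover write $\sigma=g\cdot(\p_x\wedge\p_y)^m$.
Here $g$ is a semi-invariant whose character depends only on $m$.
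We have $\lambda_E(\sigma)\ge 0$ if and only if $g$ vanishes at $0$
to order at least $2m$. This imposes at most $2m^2/|G|+o(m^2)$
linear conditions.

(b) By \cite[4.11, 4.18]{KM} there is a divisor $E$ with
$A(E)\le 0$. Then $R_m(E)=R_m$.
\end{proof}

\subsection{Rulings and cylinders}

An {\em $H$-polar cylinder} is an open set
$Y\setminus\supp(D)\simeq T^\circ\times\A^1$, where $T^\circ$ is an
affine curve and $D\sim_\Q H$ is an effective $\Q$-divisor. The
cone $\affcone_H(Y)$ has a nontrivial $\C_+$-action if and only if
$Y$ contains an $H$-polar cylinder; see \cite{KPZ1, KPZ2} and
\cite[Theorem 1.15]{CPPZ}.

\begin{defi}\label{hsec}
A curve $S$ on a resolution $\pi:W\to Y$ is an {\em $H$-section} if
it is a section of a $\PP^1$-fibration $\varphi:W\to T$, with
general fiber $L$, such that
\begin{equation}\label{ruled}
\pi^*H\equiv aS+N+bL\,,
\end{equation}
where $N$ is an effective vertical $\Q$-divisor and $b\in\Q_{>0}$.
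\end{defi}

Equivalently, $S$ is the only horizontal component of some
effective $\Q$-divisor $\equiv\pi^*H$ whose support contains a full
fiber.

\begin{lem}\label{cyl}
If $S$ is an $H$-section, then the complement in $W$ of $S$ and of
a suitable finite set of fibers maps isomorphically onto an
$H$-polar cylinder. This set can be chosen to contain any finite
number of given fibers.
\end{lem}

\begin{proof}
We have $a=\pi^*H\cdot L>0$. The divisor $\pi^*H-aS-N$ is
orthogonal to all fiber components. Hence it is $\Q$-linearly
equivalent to $\varphi^*\mathfrak d$ for a $\Q$-divisor
$\mathfrak d$ on $T$ of degree $b>0$. We can choose $\mathfrak d$
effective, with support containing any given finite set. So we may
assume that $N$ lies over $\supp(\mathfrak d)$ and that
$W\setminus S$ is a trivial $\A^1$-bundle over
$T^\circ=T\setminus\supp(\mathfrak d)$. Now
$aS+N+\varphi^*\mathfrak d=\pi^*D$ for an effective $D\sim_\Q H$.
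The open set $W\setminus\supp(\pi^*D)\simeq T^\circ\times\A^1$ is
affine, so $\pi$ maps it isomorphically onto $Y\setminus\supp(D)$.
\end{proof}

We also need two standard facts.

\begin{lem}\label{nef}
Let $P$ be a nef $\R$-divisor on a smooth projective surface $W$
with $P^2=0$ and $K_W\cdot P<0$. Then $P$ is numerically a positive
multiple of the fiber of a $\PP^1$-fibration.
\end{lem}

\begin{proof}
By the cone theorem, $P-\eps C$ is pseudoeffective for some
$K_W$-negative extremal curve $C$ and some $\eps>0$. Hence
$P\cdot C=0$. If $C$ is a $(-1)$-curve, we contract it and use
induction. Otherwise $C^2\ge 0$. Then by the Hodge index theorem
$C^2=0$ and $P$ is proportional to $C$, and the extremal
contraction is the required fibration.
\end{proof}

\begin{lem}\label{plat}
Let $C\simeq\PP^1$ be a curve on a normal projective surface $Y_0$.
Suppose that $(Y_0,C)$ is plt near $C$, that $C$ contains exactly
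three singular points, of orders $r_1,r_2,r_3$, and that
$$\chi:=-(K_{Y_0}+C)\cdot C=\frac1{r_1}+\frac1{r_2}+\frac1{r_3}-1>0\,.$$
Then $\chi\le 1/r_i\le 1/2$ for all $i$, and $|C^2|\ge\chi$. If
$C^2<0$, then a contraction of $C$ yields a non-cyclic singularity.
\end{lem}

\begin{proof}
The triple $(r_1,r_2,r_3)$ is $(2,2,n)$, $(2,3,3)$, $(2,3,4)$ or
$(2,3,5)$, with $\chi=1/n$, $1/6$, $1/12$, $1/30$, respectively. We
have $C^2=-b+\sum q_i/r_i$, where $-b$ is the self-intersection of
$C$ on the minimal resolution, $0<q_i<r_i$ and $\gcd(q_i,r_i)=1$.
In each case $C^2\in\chi\Z\setminus\Z$. If $C^2<0$ then
$b>\sum 1/r_i>1$. So the minimal resolution of the contracted point
has a branching curve.
\end{proof}

\section{Existence of $\C_+$-actions: a numerical criterion}

\subsection{The pseudoeffective threshold of a divisor}

\begin{lem}\label{alt}
Let $E$ be a prime divisor on a resolution $\pi:W\to Y$ with
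$\nu(E)>0$. Then either $E$ is an $H$-section on $W$, or
\begin{equation}\label{end}
\pi^*H\equiv\tau E+N\,,
\end{equation}
where $\tau\in\Q_{>0}$ and $N$ is an effective $\Q$-divisor whose
support is negative definite and does not contain $E$.
\end{lem}

\begin{proof}
Let $\tau>0$ be the largest real number such that $\pi^*H-\tau E$
is pseudoeffective, and let $P+N$ be the Zariski decomposition of
this divisor. Then $P^2=0$, and $E\not\subseteq\supp(N)$.

If $P\equiv 0$ we get \eqref{end}. The coefficients are rational
because the intersection matrix of $E+N$ is nondegenerate: it is
negative definite on $N$, and $(\tau E+N)^2>0$.

Let $P\not\equiv 0$. We claim that $P\cdot C=0$ for every
$\pi$-exceptional curve $C\ne E$. Otherwise $P+C$ is big, and hence
so is $\pi^*H-\tau'E+C$ for some rational $\tau'>\tau$. Since
$m(\pi^*H+C)$ and $m\pi^*H$ have the same sections, a multiple of
$\pi^*H-\tau'E$ is then effective, contrary to the choice of
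$\tau$.

Therefore $(K_W+E)\cdot P<0$ by \eqref{hodge}. Also
$\tau E\cdot P=\pi^*H\cdot P>0$, and so $K_W\cdot P<0$. By Lemma
\ref{nef}, $P\equiv bL$ with $b>0$ and $L$ the fiber of a
$\PP^1$-fibration. The two inequalities read $0<E\cdot L<2$, so $E$
is a section. The divisor $N$ is vertical since $P\cdot N=0$.
Finally $\tau=\pi^*H\cdot L$ is an integer, hence $b$ and $N$ are
rational.
\end{proof}

\begin{sit}\label{dual}
Suppose that $\nu(E)>0$ and that \eqref{end} holds. The divisor
$\tau E+N$ is nef and big, so its support is connected. Every
$\pi$-exceptional curve is contained in this support or is disjoint
from it. Let $Z=E+\sum z_CC$, where $C$ runs over the components of
$N$, be the $\Q$-divisor orthogonal to these components. Since $N$
is negative definite and $(\tau E+N)^2>0$, we have $z_C\ge 0$ and
$Z\cdot E=Z^2>0$. Thus $Z$ is nef and orthogonal to all
$\pi$-exceptional curves other than $E$. By \eqref{hodge},
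\begin{equation}\label{neg}
(K_W+E)\cdot Z<0\,.
\end{equation}
\end{sit}

\subsection{Surfaces without polar cylinders}

The following is a more precise form of Theorem \ref{main3}. Claims
1 and 2 in its proof use classical tools from the theory of open
surfaces, namely elementary transformations of chains \cite{GD} and
the peeling of twigs \cite{Mi2}.

\begin{thm}\label{key}
Suppose that $Y$ contains no $H$-polar cylinder. Then every divisor
$E$ over $Y$ with $\nu(E)>0$ satisfies
$$\nu(E)\le 1/2\quad\mbox{and}\quad \dim R_2(E)\le 3\,.$$
\end{thm}

\begin{proof}
By Lemmas \ref{cyl} and \ref{alt} we are in the setting of
\ref{dual}. Put $V=W\setminus\supp(\tau E+N)$. We are free to blow
up points of $W\setminus V$, pulling back $Z$ and $\tau E+N$. So we
may assume that the reduced boundary $\Delta_W=W\setminus V$ is an
SNC divisor, and that $W$ dominates any given completion of $V$.
The divisor $Z$ stays nef, effective, supported on $\Delta_W$, and
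orthogonal to all its components except $E$. Hence \eqref{neg}
gives
\begin{equation}\label{neg1}
(K_W+\Delta_W)\cdot Z<0\,.
\end{equation}

Choose a smooth SNC completion $(W_0,\Delta)$ of $V$ with the least
number of boundary components. Then $\Delta$ is connected and is
not negative semidefinite. For a component $C$ put
$\beta(C)=C\cdot(\Delta-C)$. A {\em twig} is a chain
$C_1,\ldots,C_k$ of rational components with $\beta(C_1)\le 1$ and
$\beta(C_i)\le 2$ for all $i$.

\medskip

\noindent {\em Claim 1. Every component of a twig has
self-intersection at most $-2$.}

\medskip

\noindent {\em Proof of Claim 1.} A $(-1)$-curve in a twig could be
contracted, contrary to minimality. Suppose that $C_i^2\ge 0$. If
$\Delta=C_i$, then $C_i^2>0$ and we first blow up a point on it. If
$\Delta$ is a chain ending in $C_i$, we reverse the chain. So we
may assume that $C_i$ meets a next component of $\Delta$. Blowing
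up this node repeatedly we make $C_i^2=0$.

If $i>1$, blowing up one of the two nodes on $C_i$ and contracting
$C_i$ changes $C_{i-1}^2$ by $1$ or by $-1$, and produces a new
$0$-curve in place of $C_i$. Hence we can make $C_{i-1}^2=0$.
Continuing, we reach an SNC completion of $V$ with a rational
boundary curve $L$ such that $L^2=0$ and $\beta(L)=1$. This curve
is a fiber of a $\PP^1$-fibration, and the only horizontal boundary
component is a section. Since $\Delta_W$ is the support of an
effective $\Q$-divisor $\equiv\pi^*H$, we get an $H$-section on
$W$. This contradicts Lemma \ref{cyl}. \hfill$\Box$

\medskip

In particular $\Delta$ is not itself a twig. Contract the maximal
twigs to cyclic quotient points. We obtain a log canonical pair
$(Y_0,\Delta_0)$ and a morphism $\rho:W\to Y_0$. Let $a\ge 0$ be
the log discrepancy of $E$ with respect to this pair, and let
$u=\ord_E\rho^*\Delta_0>0$.

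\medskip

\noindent {\em Claim 2. $\Delta_0$ is an irreducible curve $C$ as
in Lemma \ref{plat}. With $c=C^2$ we have $c\ge\chi$ and}
\begin{equation}\label{small}
ac<\chi u\,.
\end{equation}

\noindent {\em Proof of Claim 2.} The divisor
$K_W+\Delta_W-\rho^*(K_{Y_0}+\Delta_0)$ is supported on $\Delta_W$,
and its coefficient at $E$ is $a$. So \eqref{neg1} becomes
\begin{equation}\label{neg2}
(K_{Y_0}+\Delta_0)\cdot\rho_*Z+a\,Z\cdot E<0\,.
\end{equation}
Hence for some component $C$ of $\Delta_0$,
$$0>(K_{Y_0}+\Delta_0)\cdot C=2g(C)-2+C\cdot(\Delta_0-C)
+\sum_{i=1}^t\Big(1-\frac1{r_i}\Big),$$
where $r_1,\ldots,r_t\ge 2$ are the orders of the singular points
on $C$. Thus $C$ is rational, and either $C\cdot(\Delta_0-C)=1$ and
$t\le 1$, or $\Delta_0=C$ and $t\le 3$. Since $C$ does not belong
to a twig, $\Delta_0=C$ and $t=3$. Since $\Delta$ is not negative
semidefinite, $c>0$, and so $c\ge\chi$ by Lemma \ref{plat}.

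Write $\rho_*Z=zC$. Then $zc=Z\cdot\rho^*C=u\,Z\cdot E$, while
\eqref{neg2} says that $a\,Z\cdot E<\chi z$. This gives
\eqref{small}. \hfill$\Box$

\medskip

\noindent {\em Claim 3. $R_m(E)\subseteq R_m(C)$ for all $m\ge1$.}

\medskip

\noindent {\em Proof of Claim 3.} We may assume that $E\ne C$, so
$\rho(E)$ is a point $q\in C$. Its order $r$ satisfies $r\le1/\chi$.
For a nonzero $\sigma\in R_m$ write
$$\tfrac1m\divis_{Y_0}\sigma=\gamma C+\Gamma,\qquad
C\not\subseteq\supp(\Gamma)\,.$$
The components of $\Gamma$ with negative coefficients are
$\pi$-exceptional curves contained in $V$. So $\Gamma$ is effective
near $C$. Suppose that $\sigma\notin R_m(C)$, that is, $\gamma<1$.
Since $-K_{Y_0}\cdot C=\chi+c$, we have
$$k:=r\,\Gamma\cdot C=r\big(\chi+(1-\gamma)c\big)>0\,.$$
On the smooth local cover at $q$, the preimage of $C$ is smooth and
meets the preimage of $\Gamma$ with multiplicity at most $k$. By
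inversion of adjunction the pair $(Y_0,C+\Gamma/k)$ is log
canonical at $q$; see \cite[5.20, 5.50]{KM}. Using \eqref{small} we
obtain
$$\ord_E\rho^*\Gamma\le ka\le a+(1-\gamma)\frac{ac}{\chi}
<a+(1-\gamma)u\,.$$
The log discrepancy of $E$ with respect to $Y_0$ is $a+u$. Hence
$$\tfrac1m\lambda_E(\sigma)=\gamma u+\ord_E\rho^*\Gamma-(a+u)<0\,,$$
and so $\sigma\notin R_m(E)$. \hfill$\Box$

\medskip

The nef divisor $\rho^*C$ is orthogonal to all $\pi$-exceptional
curves other than $C$. By Claim 3 and \eqref{hodge},
$$\nu(E)\le\nu(C)\le\chi^2/c\le\chi\le 1/2\,.$$

It remains to show that $\dim R_2(C)\le 3$. We filter this space by
the values $j\ge 0$ of $\lambda_C$. If $\lambda_C(\sigma)=j$, then
$\divis_{Y_0}\sigma=(2+j)C+\Gamma$, where $\Gamma$ is integral, is
effective near $C$, and has $\Gamma\cdot C=2\chi-jc\ge 0$. So
$j\le 2$. The $j$th graded piece has dimension at most
$\lfloor 2\chi-jc\rfloor+1$, since otherwise some such $\Gamma$
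would meet $C$ at a general point with multiplicity greater than
$\Gamma\cdot C$. This settles the case $\chi<1/2$.

If $\chi=1/2$, the pieces $j=0$ and $j=2$ have dimensions at most
$2$ and $1$. The three singular points on $C$ are of type $A_1$. At
these points $K_{Y_0}$ is Cartier and $3C$ is not. For $j=1$ the
divisor $\Gamma$ would therefore pass through all three, giving
$\Gamma\cdot C\ge 3/2>2\chi-c$. So this piece is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
The first assertion follows from Theorem \ref{key}. A del Pezzo
surface of degree $1$ whose only singular point is of type $D_4$
has no $(-K_Y)$-polar cylinder \cite[Theorem 1.5]{CPW2}. This point
has order $8$, so Lemma \ref{count} provides $E$ with
$\nu(E)\ge 1/2$.
\end{proof}

\section{Cones over surfaces of large volume}

\subsection{Two consequences of the criterion}

Theorem \ref{main3} and Lemma \ref{count} give at once the
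following.

\begin{cor}\label{local}
Suppose that $Y$ has a quotient point of order $n$ and
$d(Y)>\frac12+\frac4n$, or that $Y$ has a non-quotient singularity
and $d(Y)>\frac12$. Then $Y$ contains an $H$-polar cylinder for
every ample $H$.
\end{cor}

It was conjectured in \cite[Conjecture 1.32]{CPPZ} that a klt Fano
variety without anticanonical polar cylinders is K-polystable. This
fails for some singular del Pezzo surfaces \cite{KKW1}, but these
must have small degree.

\begin{cor}\label{kstab}
Let $Y$ be a klt del Pezzo surface with $K_Y^2>9/8$. If $Y$ is not
K-stable, then it contains an $H$-polar cylinder for every ample
$H$.
\end{cor}

\begin{proof}
By the valuative criterion \cite{Fu} there is a divisor $E$ over
$Y$ such that
$$A:=A(E)\le\int_0^\infty f(t)^2\,dt,\quad\mbox{where}\quad
f(t)=\sqrt{\vol(\pi^*(-K_Y)-tE)/K_Y^2}\,.$$
The function $f$ is non-increasing, is concave on its support, and
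$f(0)=1$. The inequality forces $y:=f(A)>0$. If $y<1$, a supporting
line of $f$ at $A$ has slope $-s<0$. Bounding $f$ by $1$ and by
this line gives
$$A\le A-\frac{1-y}{s}+\frac1{3s}\,.$$
So in any case $y\ge 2/3$, and $\nu(E)\ge\frac49K_Y^2>\frac12$.
\end{proof}

\subsection{Surfaces of volume greater than $4/3$}

\begin{sit}\label{model}
Suppose that $d(Y)>0$, and let $\pi:W\to Y$ be the minimal
resolution. Since $\pi^*K_Y-K_W\ge 0$, we have
$R_m=H^0(W,-mK_W)$. Let $-K_W=P+N$ be the Zariski decomposition.
Adding a $\pi$-exceptional curve to $-K_W$ does not change its
volume, so $P$ is orthogonal to all such curves.

The divisor $P$ is semiample if $(W,N)$ is klt, by the
base-point-free theorem. It is also semiample if $W$ is rational,
since then the Cox ring of $W$ is finitely generated \cite{TVV}. In
these cases $P$ defines a birational morphism $W\to\bar Y$ onto a
normal surface. It factors through $Y$, and $K_W+N$ is the pullback
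of $K_{\bar Y}$. The {\em anticanonical model} $\bar Y$ is a del
Pezzo surface of degree $d(Y)$ with the same spaces $R_m$ and
$R_m(E)$ as $Y$.

If $\bar Y$ has Du Val singularities, then $N=0$ and $W$ is its
minimal resolution. In particular, $Y=\bar Y$ if $\bar Y$ is
smooth.
\end{sit}

\begin{proof}[Proof of Theorem \ref{main1}]
Put $d=d(Y)>4/3$, and suppose that $Y$ has no $H$-polar cylinder.
By Theorem \ref{key}, $\nu(E)\le 1/2$ for all $E$. Every nonzero
$\sigma\in R_m$ satisfies $\divis_W\sigma\ge mN$. If $(W,N)$ were
not klt, a non-klt place $E$ would thus have $R_m(E)=R_m$ and
$\nu(E)=d$. Hence $\bar Y$ exists and has only quotient
singularities. Let $n$ be the largest order of its points. By Lemma
\ref{count},
\begin{equation}\label{bound}
\tfrac43<d\le\tfrac12+\tfrac4n\,.
\end{equation}
So $n\le 4$, and the singular points are of types $A_1$, $A_2$,
$A_3$, $\frac14(1,1)$ or $\frac13(1,1)$. If $k$ is the number of
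points of the last type, then $d\in\frac k3+\Z$. Thus $d\ge 5/3$,
and \eqref{bound} gives $n\le 3$.

If $n=1$, then $Y$ is a smooth del Pezzo surface of degree $2$, $3$
or $4$. Degree $4$ is impossible by \cite{PW} or
\cite[Theorem 2.2.1]{CPW3}, so we are in case (i) or (ii). If
$n=2$, then $d=2$ and we are in case (ii).

Let $n=3$. Then $d=5/3$ and $k\ge 1$. Let $E_1,\ldots,E_k$ be the
$(-3)$-curves on the minimal resolution of $\bar Y$, and let $K$ be
its canonical divisor. Then $K^2=(5-k)/3$ and $K\cdot E_i=1$. For
$F=-2K-2E_1-\sum_{i\ge 2}E_i$ we compute
$$F\cdot(F-K)=6K^2-2+2(k-1)=6\,.$$
The divisor $K-F$ has negative intersection with the pullback of
$-K_{\bar Y}$, so $h^2(F)=0$. By Riemann-Roch,
$\dim R_2(E_1)\ge h^0(F)\ge 4$. On the other hand
$\nu(E_1)\ge 1/3$ by Lemma \ref{count}. This contradicts Theorem
\ref{key}.

Finally, multiplying a locally nilpotent derivation by the elements
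of its kernel yields an infinite dimensional subgroup of $\Aut(X)$.
\end{proof}

\section{The Makar-Limanov invariant}

We shall find two different effective divisors $D_1,D_2\sim_\Q H$
such that the complement of each carries two different
$\A^1$-fibrations. They are built from an anticanonical cycle.

\subsection{Anticanonical cycles}

For $\eps\ge 0$ define $\nu_\eps(E)$ in the same way as $\nu(E)$,
using the sections $\sigma\in R_m$ with
$\lambda_E(\sigma)\ge-\eps m$. We consider the condition
\begin{equation}\label{star}
\nu(E)>0\quad\mbox{and}\quad\nu_\eps(E)>(1+\eps)^2\quad
\mbox{for all small }\eps>0\,.
\end{equation}
It holds, for instance, if $\nu(E)>1$.

\begin{prop}\label{cycle}
Let $Y$ be a rational surface of cyclic type with $d(Y)>0$. Suppose
that
\begin{enumerate}
\item[\rm (a)] $\nu(E_0)>1$ for some divisor $E_0$ over $Y$, or
\item[\rm (b)] $\bar Y$ has a point of type $\frac1n(1,1)$, where
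$n\ge 1$, and $d(Y)\ge 1+\frac4n$.
\end{enumerate}
Then there are $\sigma_0\in R_1$ and a resolution $W\to Y$ such
that $B=\divis_W\sigma_0$ is a reduced cycle of smooth rational
curves, one of which satisfies \eqref{star}.
\end{prop}

\begin{proof}
We first construct a plt pair $(Y^a,E)$, birational to $Y$, such
that
\begin{itemize}
\item $-(K_{Y^a}+E)$ is nef and big, and
$H^0(Y^a,-m(K_{Y^a}+E))=R_m(E)$;
\item $E\simeq\PP^1$ satisfies \eqref{star} and contains at most
two singular points of $Y^a$.
\end{itemize}
In this construction $A(\cdot)$ and $M_E$ refer to the klt del
Pezzo surface $\bar Y$.

Assume (a). By the Zariski decomposition of $M_{E_0}$ and Kodaira's
lemma, on some resolution $f:\tilde Y\to\bar Y$ we can write
$$f^*(-K_{\bar Y})\sim_\Q Q+\sum g_CC\,.$$
Here $Q$ is ample with $Q^2>1$, the sum is an effective
$\Q$-divisor with SNC support containing all exceptional curves,
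and $g_{E_0}>A(E_0)$. After a small perturbation of the $g_C$, the
minimum $t<1$ of the numbers $A(C)/g_C$ is attained at a single
curve $E$. Then $\nu(E)\ge Q^2>1$.

Choose $Q$ and $Q_1\sim_\Q-K_{\bar Y}$ to be general effective
divisors with small coefficients, and put
$$\Theta=t\,f_*\Big(Q+\sum g_CC\Big)+(1-t)Q_1\sim_\Q-K_{\bar Y}\,.$$
The pair $(\bar Y,\Theta)$ is log canonical, and $E$ is its only
log canonical place. Let $Y'\to\bar Y$ extract $E$, with
$Y'=\bar Y$ if $E$ is a curve on $\bar Y$. The crepant pullback
$(Y',E+\Theta')$ is plt, and $\Theta'\sim_\Q-(K_{Y'}+E)$ is
effective and big. Run the minimal model program for
$K_{Y'}+E+(1+\delta)\Theta'\sim_\Q\delta\Theta'$, where
$0<\delta\ll 1$. It contracts only components of $\Theta'$, and
ends with a plt pair $(Y^a,E)$ having the first property above.

The curve $\supp(Q)$ meets $E$ and is not contracted. So
$\chi=-(K_{Y^a}+E)\cdot E>0$. By adjunction $E\simeq\PP^1$, and $E$
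contains at most three singular points. Suppose that it contains
three, and apply Lemma \ref{plat}. If $E^2>0$, then
$\nu(E)\le\chi^2/E^2\le 1/2$ by the Hodge index theorem, which is
false. Otherwise $E^2<0$, and the contraction theorem applies to
$E$. The result is a birational image of $\bar Y$, hence of $Y$,
with a non-cyclic singularity. This is excluded by assumption, so
the second property holds as well.

Assume now that (b) holds and (a) does not. Let $Y^a\to\bar Y$
extract the $(-n)$-curve $E$ over the given point. Then $E$ lies in
the smooth locus, and $A(E)=2/n$. We have
$1\le d(Y)-4/n=M_E^2\le\nu(E)\le 1$. A big divisor whose volume
equals its square is nef, so $M_E$ is nef. Since $M_E\cdot E=2$,
for small $\eps>0$
$$\nu_\eps(E)=(M_E+\eps E)^2=1+4\eps-n\eps^2>(1+\eps)^2\,.$$

In both cases choose distinct points $q_1,q_2\in E$ which include
all singular points of $Y^a$ on $E$. Then $K_E+q_1+q_2$ is a
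$1$-complement of $K_E+\operatorname{Diff}_E(0)$. For a plt pair
with $-(K_{Y^a}+E)$ nef and big, complements extend from $E$ by
Shokurov's theorem \cite[Proposition 4.4.1]{Pr}. So there is an
effective integral divisor $B^a\sim-(K_{Y^a}+E)$ such that
$(Y^a,E+B^a)$ is log canonical and
$\operatorname{Diff}_E(B^a)=q_1+q_2$. The corresponding section
$\sigma_0\in R_1(E)$ has $\lambda_C(\sigma_0)\le 0$ for all
divisors $C$ over $Y$, with equality for $C=E$.

On the minimal resolution of $Y$ the divisor of $\sigma_0$ is
effective and log canonical, so it is a reduced nodal curve. It is
not smooth, since on a log resolution $E$ meets another divisor $C$
with $\lambda_C(\sigma_0)=0$. A singular nodal anticanonical curve
on a rational surface is a cycle of rational curves. Its log
canonical places appear after successive blowups of nodes, and this
gives $W$.
\end{proof}

\subsection{Rulings attached to a cycle}

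We keep the setting of Proposition \ref{cycle}. A {\em cycle model}
is a resolution $\pi:W\to Y$ obtained from the minimal one by
successive blowups of nodes of $\divis\sigma_0$, on which the cycle
$B=\divis_W\sigma_0$ has at least three components. Since $W$ is
rational, numerical and $\Q$-linear equivalence agree on it.

\begin{lem}\label{two}
Let $C$ be a component of $B$ on a cycle model, with $\nu(C)>0$.
Let $D\sim_\Q H$ be effective, and suppose that $\pi^*D=\tau C+N$,
where the support of $N$ is negative definite and does not contain
$C$. Then the following hold.
\begin{enumerate}
\item[\rm (a)] On a higher cycle model there are distinct
components $S_1,S_2$ of the cycle and $\PP^1$-fibrations
$\varphi_1,\varphi_2$ with the following properties. The curve
$S_i$ is a section of $\varphi_i$ and is the only
$\varphi_i$-horizontal component of $\pi^*D$, and $\supp(\pi^*D)$
contains a full fiber of $\varphi_i$. In particular, $S_1$ and
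$S_2$ are $H$-sections and $\varphi_1\ne\varphi_2$.
\item[\rm (b)] If $C$ satisfies \eqref{star}, then $\nu(S_i)>0$ for
some $i$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $Z$ be as in \ref{dual}. By \eqref{neg},
$(B-C)\cdot Z>0$. So $B$ is not contained in $\supp(\pi^*D)$.

Contract successively the $(-1)$-curves of $N$ which do not lie in
the cycle. Each of them meets the cycle once, so the image of $B$
is again an anticanonical cycle. By adjunction, any remaining
component of $N$ outside the cycle is a $(-2)$-curve disjoint from
it. There is no such component, because $C+N$ is connected. Thus
the image of $C+N$ is a chain properly contained in the cycle.

Contract the negative definite parts of this chain on both sides of
$C$. We obtain a surface $Y_1$ with an anticanonical divisor
$C+B'$, where $B'$ meets $C$ in two distinct points $q_1,q_2$. The
preimage of $C$ in $W$ is $\supp(\pi^*D)$. Analytically at $q_i$,
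the surface $Y_1$ is a cyclic quotient of $\A^2$ of some order
$r_i\ge 1$, with $C=\{x=0\}$ and $B'=\{y=0\}$. Put $c=C^2$; then
$c>0$.

Let $S_i$ be the exceptional divisor of the weighted blowup at
$q_i$ given by the monomial valuation with $v(x)=cr_i$ and
$v(y)=1$. It is a component of the cycle on a higher cycle model.
The proper transform $C'$ of $C$ under this blowup satisfies
$$C'^2=c-\frac{v(x)}{r_i\,v(y)}=0\,.$$
We have $-K\sim C'+S_i+B''$, where $B''$ is the proper transform of
$B'$, and both $S_i$ and $B''$ meet $C'$. By Lemma \ref{nef},
applied on a resolution, $C'$ supports a fiber of a
$\PP^1$-fibration $\varphi_i$. A general fiber $L$ has
$S_i\cdot L+B''\cdot L=2$ with both terms positive. So $S_i$ is a
section. The other components of $\pi^*D$ map to points or onto
$C'$, and (a) follows.

(b) Let $r=r_1\ge r_2$. The number $c\cdot\lcm(r_1,r_2)$ is a
positive integer. Hence either $cr^2>1$ or $c=r=1$. In both cases,
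for small $\eps>0$,
\begin{equation}\label{loss}
\frac{(1+cr\eps)^2}{cr^2}\le(1+\eps)^2\,.
\end{equation}

Take $\sigma\in R_m$ with $\lambda_C(\sigma)\ge-\eps m$. On the
local cover at $q_1$ write $\sigma=g\cdot(x\p_x\wedge\p_y)^m$. By
\ref{dual}, no curve through $q_1$ other than $C$ is
$\pi$-exceptional, so $\sigma$ has no poles along such curves.
Hence $g$ is a series in the monomials $x^iy^j$ of a fixed
character with $i\ge-\eps m$ and $j\ge 0$. We have
$\lambda_{S_1}(\sigma)\ge 0$ if and only if $v(g)\ge m$. The
monomials with $cri+j<m$ lie in a triangle of area
$m^2(1+cr\eps)^2/(2cr)$, and asymptotically one in $r$ of them has
the right character. Therefore
$$\nu(S_1)\ge\nu_\eps(C)-\frac{(1+cr\eps)^2}{cr^2}>0$$
by \eqref{star} and \eqref{loss}.
\end{proof}

\subsection{Generic flexibility}

\begin{thm}\label{flex}
Under the assumptions of Proposition \ref{cycle}, the cone
$X=\affcone_H(Y)$ is generically flexible for every ample $H$.
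\end{thm}

\begin{proof}
Apply Lemma \ref{alt} to a component of $B$ satisfying
\eqref{star}. Either it is an $H$-section, or Lemma \ref{two}
applies to it. In both cases some cycle model carries an
$H$-section $S\subseteq B$ with $\nu(S)>0$. Write
$\pi^*H\sim_\Q aS+N+bL$ as in \eqref{ruled}. Increasing $b$, we may
assume that $\supp(N)$ contains no full fiber. The two nodes
$p_1,p_2$ of $B$ on $S$ lie in different fibers $F_1,F_2$. So there
are different effective divisors $D_1,D_2\sim_\Q H$ with
$$\pi^*D_i=aS+N+bF_i\,.$$

We claim that Lemma \ref{two}(a) applies to each $D_i$. Perform $k$
blowups, the first at $p_i$ and each of the others at the point
where the last exceptional curve meets $S$. This gives a cycle
model. Let $C$ be the last exceptional curve. The components of the
pullback of $D_i$ other than $C$ and $S$ form proper parts of
fibers, so they are negative definite. The curve $S$ meets none of
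them over $F_i$, and its self-intersection has dropped by $k$. For
$k\gg 0$, therefore, the components other than $C$ have negative
definite intersection matrix.

It remains to check that $\nu(C)>0$. Since $M_S$ is big, there is
$\sigma\in R_m$ with $\lambda_S(\sigma)>0$. The function
$g=\sigma/\sigma_0^m$ is regular off the cycle, and its order along
any component $C'$ of the cycle is $\lambda_{C'}(\sigma)$. If $C'$
is the second component of $B$ through $p_i$, then for $k\gg 0$
$$\lambda_C(\sigma)=\ord_Cg\ge k\lambda_S(\sigma)+\lambda_{C'}(\sigma)>0\,.$$
Thus $M_C-\delta C$ is $\Q$-effective for some $\delta>0$. As
$A(C)>0$, the divisor $M_C$ is a proper convex combination of
$M_C-\delta C$ and the big divisor $\pi^*(-K_Y)$. Hence it is big,
and the claim follows.

Let $h_1,h_2$ be homogeneous functions on $X$ of the same degree
which define multiples of $D_1,D_2$. They are not proportional, and
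so they are algebraically independent. By Lemmas \ref{two}(a) and
\ref{cyl}, $Y\setminus\supp(D_i)$ contains two $H$-polar cylinders
with different rulings. Such a cylinder $U\simeq T^\circ\times\A^1$
has $\Pic(U)=0$, since $T^\circ$ is rational. So its preimage in
$X$ is a principal open subset isomorphic to
$T^\circ\times\A^1\times\C^*$. Multiply the vector field of
translations along $\A^1$ by a high power of the function defining
this subset. As in \cite{KPZ1}, this gives a locally nilpotent
vector field on $X$. It annihilates $h_i$, which is invertible on
the subset.

The two fields obtained for $D_i$ project to different directions
on $Y$. At a general point of the threefold $X$ they therefore span
the kernel of $dh_i$. The kernels of $dh_1$ and $dh_2$ are
different, so the four fields span the tangent space. Hence the
group generated by the corresponding $\C_+$-actions has an open
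orbit; see \cite[\S 1]{AFKKZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $d=d(Y)>2$, and let $n$ be the largest order of a point of
$\bar Y$. By Lemma \ref{count}, condition (a) of Proposition
\ref{cycle} holds if $d>1+4/n$. This covers $n\ge 4$.

If $n=3$, then $d\in\frac13\Z$, and only $d=7/3$ remains. This is
not an integer, so $\bar Y$ has a point of type $\frac13(1,1)$ and
(b) holds. If $n=2$, then $d\ge 3$ and (b) holds again. It also
holds if $n=1$ and $d\ge 5$. In all these cases Theorem \ref{flex}
applies.

Otherwise $Y=\bar Y$ is a smooth del Pezzo surface of degree $4$ or
$3$. For these the assertion is proven in \cite{PW} and
\cite[Theorem 7.1]{Pe2}, respectively.
\end{proof}

The assumption on the singularities cannot be dropped from Theorem
\ref{main2}, however large the volume is.

\begin{exa}\label{icos}
Let $G\subseteq\GL_2(\C)$ be the product of the binary icosahedral
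group and the scalar group of order $k$, where $\gcd(k,30)=1$. Then
$Y=\PP^2/G$ is a rational klt del Pezzo surface. The quotient map
has degree $120k$, and its only ramification curve is the line at
infinity, with index $2k$. So $K_Y^2=(k+1)^2/(30k)$, which tends to
infinity with $k$.

We have $Y=\Proj O[t]$, where $\deg t=1$ and $O=\C[x,y]^G$ is
graded by the degree divided by $2k$. For suitable $r$, the
quotient $X$ of $\Spec O[t]$ by the group $\mu_r$ of $r$th roots of
unity is an affine cone over $Y$. This quotient is \'etale in
codimension one, so every $\C_+$-action on $X$ lifts to
$\Spec O[t]$. The surface $\Spec O$ has a non-cyclic singularity,
and hence has no nontrivial $\C_+$-action \cite{Mi1}. It follows
that $\ML(O[t])=O$ \cite{CM}. Thus $\ML(X)$ contains the
two-dimensional ring $O^{\mu_r}$.
\end{exa}

\begin{rem}
We have not determined which polarizations admit polar cylinders in
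case (ii) of Theorem \ref{main1}. For $d(Y)\le 4/3$ our results
give sufficient conditions only. Also, Theorem \ref{main2} gives an
open orbit, and does not assert transitivity on the whole smooth
locus of the cone.
\end{rem}

\noindent {\bf Problem.} {\em Does the conclusion of Theorem
\ref{main2} hold for the rational surfaces of cyclic type with
$4/3<d(Y)\le 2$, other than those in Theorem \ref{main1}{\rm (ii)}?}

\end{document}
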